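\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\title[Algebraic group actions on free Lie algebras]
{Linearization and triangulation of algebraic group actions on free Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a free Lie algebra of finite rank over an algebraically closed field. It is proved that an algebraic group $G$ of automorphisms of $L$ with a solvable group of components is conjugate to a group of block triangular automorphisms, and to a group of linear automorphisms if $G$ is linearly reductive. In characteristic $0$ this solves the linearization problem, in every rank, for connected reductive groups and for finite solvable groups. It also shows that all locally nilpotent derivations of $L$ are triangulable. We prove that a Lie algebra is free if it becomes free of finite rank over a solvable extension of its ground field. The linearization problem for arbitrary reductive groups is reduced to the case of finite nonsolvable groups, which remains open.
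\end{abstract}

\noindent {\bf Mathematics Subject Classification (2020):} Primary 17B01, 17B40; Secondary 14R20, 17A36, 17A50.

\noindent {\bf Key words:} free Lie algebras, automorphisms, linearization, locally nilpotent derivations, left dependence.

\section{Introduction}

The linearization problem asks whether a reductive group of automorphisms of a free algebra acts linearly on a suitable set of free generators. For polynomial algebras it was raised by T.~Kambayashi \cite{Kambayashi} and answered negatively by G.~Schwarz \cite{Schwarz}. Its counterpart for the additive group asks whether locally nilpotent derivations are triangulable. This holds for polynomial algebras in two variables \cite{Rentschler} and fails in three \cite{Bass}. Both questions have positive answers for several other free algebras of rank two \cite{ANK}. Recently A.~Naurazbekova and U.~Umirbaev \cite{NU} constructed a nonlinearizable action of $S_3$ on free metabelian Lie and associative algebras.

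Let $L$ be a free Lie algebra of rank $n$. Its subalgebras are free \cite{Shirshov,Witt} and its automorphisms are tame \cite{Cohn64}. If $n=2$ then all automorphisms are linear. If $n=3$ then $\Aut L$ is an amalgamated free product \cite{ANU}, and it follows that each of its algebraic subgroups is conjugate to a linear or a triangular one (see the introduction of \cite{NU}). This argument is special to rank three. For $n\geq 4$ we know of no earlier solution, even for one automorphism of finite order or for a one-dimensional torus.

We prove that, for every $n$, an algebraic group $G$ acting on $L$ over an algebraically closed field preserves a weighted degree function as soon as $G/G^0$ is solvable (Theorem \ref{t4}). In characteristic $0$ it follows that connected reductive groups and finite solvable groups are linearizable, and that locally nilpotent derivations are triangulable. The same results hold for free algebras of Schreier varieties (Theorem \ref{t5}). We do not settle the case of finite nonsolvable groups, but we show that the general problem reduces to it.

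The proof of Lemma \ref{l1} resembles the method applied to free Poisson algebras in \cite{Um12}. A relation between elements gives a left dependence of their universal derivatives over the enveloping algebra, and one studies this dependence on highest homogeneous parts. For Lie algebras such a dependence is removed by an elementary change of generators \cite{Cohn64,Um94}. We apply this to the iterates of an automorphism $\sigma$. If their degrees are bounded and $\sigma$ raises a weighted degree, then the highest part of $\sigma$ has a kernel, and the generators and weights can be improved. The minimization which makes this process stop is modelled on the theory of train tracks for free groups \cite{BH,Bestvina}. Its last step is similar to J.~Moser's reduction of singular differential systems \cite{Moser}. To pass from one automorphism to a group, we allow $\sigma$ to be semilinear and take for it a generic element of the group, composed with the shift of a two-sided sequence of independent generic elements.

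In Section 2 we derive a lemma on kernels of graded endomorphisms from left dependence, and introduce free filtrations. Section 3 treats a single bounded automorphism. Forms of free Lie algebras are considered in Section 4, and algebraic groups in Section 5. Section 6 contains comments and open problems.

Fields have arbitrary characteristic unless the contrary is stated. A {\em basis} of a free Lie algebra always means a set of free generators.

\section{Left dependence and free filtrations}

In this section and the next, $L$ is a free Lie algebra with a basis $x_1,\ldots,x_n$ over a field $K$, and $\tau$ is an automorphism of $K$. An additive map $\sigma$ is {\em semilinear} if $\sigma(\alpha f)=\tau(\alpha)\sigma(f)$ for all $\alpha\in K$. The usual degree in $x_1,\ldots,x_n$ will be called the {\em length}. Elements of $L$ are {\em dependent} if a nonzero Lie polynomial vanishes on them.

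The universal enveloping algebra of $L$ is the free associative algebra $U=K\langle x_1,\ldots,x_n\rangle$. The universal derivation of $L$ is the inclusion
\[
\Delta: L\longrightarrow Ux_1\oplus\ldots\oplus Ux_n,\qquad
\Delta(f)=\frac{\partial f}{\partial x_1}x_1+\ldots+\frac{\partial f}{\partial x_n}x_n,
\]
whose coefficients are the Fox derivatives. The first lemma is due to A.~Shirshov and E.~Witt \cite{Shirshov,Witt}. We recall its proof by left dependence \cite{Cohn64,Um94}.

\begin{lm}\label{l1}
Let $f_1,\ldots,f_s$ be nonzero elements of $L$ which are homogeneous with respect to length. If they are dependent, then one of them belongs to the subalgebra generated by the others.
\end{lm}
\begin{proof}
A nonzero Lie polynomial is also a nonzero associative polynomial. Choose a nonzero associative polynomial $P(z_1,\ldots,z_s)$ of least degree with $P(f_1,\ldots,f_s)=0$ in $U$. It has no constant term, so $P=\sum_iP_iz_i$, and
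\[
\sum_i P_i(f_1,\ldots,f_s)\Delta(f_i)=0.
\]
By the choice of $P$, some coefficient of this relation is nonzero. Cohn's weak algorithm \cite[Chapter 2]{Cohn06} says that if homogeneous elements of $U$ are left dependent, then one of them is a left combination of the others. Hence $f_j\in UA$ for some $j$, where $A$ is the Lie subalgebra generated by the $f_i$ with $i\neq j$. Finally, $L\cap UA=A$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

Assigning to $x_1,\ldots,x_n$ degrees in an abelian group $B$ defines a grading $L=\bigoplus_{b\in B}L^b$. All homogeneous bases of $L$ have the same list of degrees, because they project to homogeneous linear bases of $L/[L,L]$.

\begin{lm}\label{l2}
Let $T:B\to B$ be an injective homomorphism and let $\theta$ be a semilinear endomorphism of $L$ such that $\theta(L^b)\subseteq L^{T(b)}$ for all $b$. If $\theta$ is not injective, then some homogeneous basis of $L$ contains an element of $\ker\theta$.
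\end{lm}
\begin{proof}
Suppose that there is no such basis. Choose a homogeneous basis $y_1,\ldots,y_n$, of degrees $b_1,\ldots,b_n$, for which the sum of the lengths of the elements $f_i=\theta(y_i)$ is least. The $f_i$ are dependent, since $\theta$ has a kernel. Therefore their highest parts $\overline{f}_i$ with respect to length are dependent. By Lemma \ref{l1},
\[
\overline{f}_j=Q(\overline{f}_i : i\neq j)
\]
for some $j$ and some Lie polynomial $Q$. Each $\overline{f}_i$ is homogeneous for both gradings. So we may keep only those monomials of $Q$ whose total length is that of $f_j$ and whose total $B$-degree is $T(b_j)$. Let $Q'$ be obtained by applying $\tau^{-1}$ to the coefficients of $Q$. As $T$ is injective, the element
\[
y_j'=y_j-Q'(y_i : i\neq j)
\]
lies in $L^{b_j}$, and it can replace $y_j$ in the basis. Its image $f_j-Q(f_i:i\neq j)$ is either zero or shorter than $f_j$. Both cases are impossible.
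\end{proof}

A {\em weighted basis} is a basis $y_1,\ldots,y_n$ together with real numbers $a_1,\ldots,a_n$, called weights. It defines an $\mathbb{R}$-grading of $L$. We write $\deg f$ for the largest weight of a nonzero homogeneous component of $f$, and $\deg 0=-\infty$. When we speak of the monomials of $f$, we refer to a linear basis of $L$ consisting of Lie monomials in $y_1,\ldots,y_n$. Only their multidegrees will matter.

If all the weights are positive, then the spaces
\[
F_c=\{f\in L : \deg f\leq c\},\qquad c>0,
\]
are finite dimensional. A family $F=(F_c)$ which arises in this way from some basis with positive weights is called a {\em free filtration}. Put
\[
F_c'=\sum_{d<c}F_d+\sum_{d+e=c}[F_d,F_e].
\]
These spaces depend only on $F$.

\begin{lm}\label{l3}
Let $F$ be a free filtration. For every $c$ choose a complement $V_c$ to $F_c'$ in $F_c$, and a linear basis of $V_c$ whose elements are given weight $c$. These elements together form a weighted basis of $L$ which defines $F$.
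\end{lm}
\begin{proof}
Let $y_1,\ldots,y_n$ be a weighted basis defining $F$. The space $F_c'$ is spanned by all monomials of weight at most $c$ other than the generators of weight $c$. These monomials involve only generators of weight less than $c$. Thus the new elements of weight $c$ are obtained from the old ones by an invertible linear substitution, followed by the addition of polynomials in generators of smaller weight. Such a substitution is an automorphism of $L$. It maps each $F_c$ into itself, and hence onto itself.
\end{proof}

The same description of $F_c'$ shows that an automorphism $g$ which preserves $F$ is {\em block triangular} in the basis $y_1,\ldots,y_n$:
\begin{equation}\label{f1}
g(y_i)=\sum_{a_j=a_i}\alpha_{ij}y_j+p_i,\qquad \alpha_{ij}\in K,
\end{equation}
where $p_i$ is a Lie polynomial in the generators of weight less than $a_i$.

\begin{lm}\label{l4}
Let $M$ be a Lie algebra over a subfield $K_0\subseteq K$ with $M\otimes_{K_0}K=L$. If all spaces of a free filtration $F$ of $L$ are defined over $K_0$, then $M$ is free and the spaces $M\cap F_c$ form a free filtration of $M$.
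\end{lm}
\begin{proof}
The spaces $F_c'$ are also defined over $K_0$. Hence the weighted basis of Lemma \ref{l3} can be chosen inside $M$. It gives a homomorphism from a free Lie algebra over $K_0$ to $M$, which becomes an isomorphism of filtered algebras after extension of scalars. So it was already such an isomorphism.
\end{proof}

\section{Bounded automorphisms}

A semilinear automorphism $\sigma$ of $L$ is {\em bounded} if the lengths of the elements $\sigma^m(x_i)$, $m\geq 0$, are bounded. Equivalently, every element of $L$ lies in a finite dimensional subspace $E$ with $\sigma(E)\subseteq E$. For such a subspace $\sigma(E)=E$, by comparison of dimensions. Consequently, if a bounded automorphism maps a subalgebra into itself, then it restricts to a bounded automorphism of that subalgebra.

Fix a bounded semilinear automorphism $\sigma$. Let $Z$ be a proper, possibly empty, subset of a basis of $L$, and suppose that the subalgebra $L_0$ generated by $Z$ is $\sigma$-stable. A {\em complement} is a set $Y=\{y_1,\ldots,y_s\}$, disjoint from $Z$, such that $Z\cup Y$ is a basis of $L$. For $S\subseteq\{1,\ldots,s\}$ let $L_S$ be the subalgebra generated by $Z$ and the $y_i$ with $i\in S$. We say that $\sigma$ is {\em irreducible over} $L_0$ if, for every complement, no subalgebra $L_S$ with $0<|S|<s$ is $\sigma$-stable.

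To a complement $Y$ we attach the directed graph on $\{1,\ldots,s\}$ which has an edge $i\to j$ whenever $y_j$ occurs in $\sigma(y_i)$. Since $\sigma(L_0)=L_0$, we have $\sigma(y_i)\notin L_0$. So an edge leaves every vertex, and the graph contains a cycle. If $\sigma$ is irreducible over $L_0$, then every vertex can be reached from every other by a path with fewer than $s$ edges. Indeed, the set $S$ of vertices reachable from a given one yields a $\sigma$-stable subalgebra $L_S$.

\begin{lm}\label{l5}
If $\sigma$ is irreducible over $L_0$, then there is a complement $Y$ such that every $\sigma(y_i)$ has degree at most $1$ in the variables $Y$.
\end{lm}
\begin{proof}
Consider all pairs $(Y,a)$, where $Y$ is a complement and $a\in\mathbb{R}_{>0}^s$. Give $y_i$ the weight $a_i$ and the elements of $Z$ the weight $0$, and put
\[
\lambda=\lambda(Y,a)=\max_i\frac{\deg\sigma(y_i)}{a_i}.
\]
This is the least number such that $\deg\sigma(f)\leq\lambda\deg f$ for all $f\neq 0$, so it depends only on the grading. An edge $i\to j$ gives $a_j\leq\lambda a_i$. Going around a cycle, we get $\lambda\geq 1$.

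We first show that $\lambda$ attains a minimum. Let $\lambda_0$ be one of its values. It suffices to consider pairs with $\lambda\leq\lambda_0$ and, after scaling, $\min_i a_i=1$. By irreducibility, $a$ then lies in the compact box $[1,\lambda_0^{s-1}]^s$, and every monomial of $\sigma(y_i)$ has degree at most $\lambda_0^s$ in $Y$. Hence there are only finitely many possibilities for the sets of $Y$-multidegrees occurring in $\sigma(y_1),\ldots,\sigma(y_s)$. The number $\lambda$ is determined by these sets and by $a$, and it is continuous in $a$. So the minimum exists.

Call an index $i$ {\em tense} if $\deg\sigma(y_i)=\lambda a_i$. Among the pairs with minimal $\lambda$ choose one for which the nonempty set $S$ of tense indices has the least size. Decrease slightly all $a_j$ with $j\notin S$. These indices do not become tense, and $\lambda$ does not increase. By minimality, both $\lambda$ and $S$ stay the same. Every monomial involving some $y_j$ with $j\notin S$ has lost weight. Therefore, for $i\in S$, the component of weight $\lambda a_i$ of $\sigma(y_i)$ now lies in $L_S$. Denote this component by $\theta(y_i)$. Together with $\theta|_{L_0}=\sigma|_{L_0}$, this defines a semilinear endomorphism $\theta$ of $L_S$ which multiplies weights by $\lambda$.

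If $f\in L_S$ is homogeneous of weight $c$, then $\deg(\sigma(f)-\theta(f))<\lambda c$. By induction, $\theta^m(y_i)$ is the component of weight $\lambda^ma_i$ of $\sigma^m(y_i)$ for all $i\in S$ and $m\geq 1$.

Suppose that $\lambda>1$. Since $\sigma$ is bounded, $\theta^m(y_i)=0$ for large $m$. By Lemma \ref{l2}, some homogeneous basis of $L_S$ contains an element $y$ with $\theta(y)=0$. The members of weight $0$ of this basis generate the component of weight $0$, which is $L_0$. We may replace them by $Z$. The element $y$ is not among them, because $\theta$ is injective on $L_0$. Use the remaining $|S|$ members, with their weights, in place of the $y_i$ with $i\in S$. We obtain a new pair which defines the same grading of $L$, and so has the same $\lambda$. The generators outside $S$ are still not tense, and neither is $y$. This contradicts the choice of $S$.

Thus $\lambda=1$. If $y_i$ has the least weight in $Y$, then each monomial of $\sigma(y_i)$ contains at most one letter from $Y$, and this letter also has the least weight. By irreducibility, all the $a_i$ are equal, and the lemma follows.
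\end{proof}

For the complement of Lemma \ref{l5}, the Fox derivatives $\partial\sigma(y_i)/\partial y_j$ lie in the enveloping algebra of $L_0$. The next step is to balance their degrees.

\begin{lm}\label{l6}
Let $\sigma$ be irreducible over $L_0$. Suppose that the elements of $Z$ have positive weights such that $\deg\sigma(z)\leq\deg z$ for all $z\in Z$. Then there is a complement $Y$ with positive weights such that $\deg\sigma(y)\leq\deg y$ for all $y\in Y$.
\end{lm}
\begin{proof}
Take a complement as in Lemma \ref{l5}, and call the degree in its variables the {\em height}. We consider only complements $Y$ whose elements are homogeneous of height $1$. All of them define the same height. For any of them,
\[
\sigma(y_i)=\ell_i+c_i,
\]
where $\ell_i$ is homogeneous of height $1$ and $c_i\in L_0$. Let $\sigma_1$ be the semilinear endomorphism which agrees with $\sigma$ on $L_0$ and sends $y_i$ to $\ell_i$. It does not depend on $Y$, and $\sigma_1^m(y_i)$ is the component of height $1$ of $\sigma^m(y_i)$.

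Keep the weights of $Z$, give $y_i$ an arbitrary real weight $a_i$, and put
\[
r=r(Y,a)=\max_i(\deg\ell_i-a_i).
\]
This is the least number such that $\deg\sigma_1(f)\leq\deg f+r$ for all homogeneous $f$ of height $1$. An edge $i\to j$ gives $a_j\leq a_i+r$, so $r\geq0$.

Adding a constant to all the $a_i$ does not change $r$. If $r\leq r_0$ and $\min_ia_i=0$, then $a\in[0,(s-1)r_0]^s$ by irreducibility. In this case the letters from $Z$ in a monomial of $\ell_i$ have total weight at most $sr_0$. As their weights are positive, only finitely many multidegrees are possible. It follows, as in Lemma \ref{l5}, that $r$ attains a minimum.

Call $i$ tense if $\deg\ell_i=a_i+r$. Among the pairs with minimal $r$ choose one with the smallest set $S$ of tense indices. Decrease slightly all $a_j$ with $j\notin S$. By minimality, $r$ and $S$ do not change. For $i\in S$, the component $\theta(y_i)$ of weight $a_i+r$ of $\ell_i$ now lies in $L_S$. For $z\in Z$, let $\theta(z)$ be the component of weight $\deg z$ of $\sigma(z)$. This defines a semilinear endomorphism $\theta$ of $L_S$. Grade $L_S$ by the group $\mathbb{Z}\times\mathbb{R}$, using height and weight. Then $\theta$ sends the component of bidegree $(p,c)$ to that of bidegree $(p,c+rp)$.

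The automorphism $\sigma$ maps each space of the filtration of $L_0$ onto itself. Hence it preserves degrees on $L_0$, and $\theta$ is injective on $L_0$. For $i\in S$, the element $\theta^m(y_i)$ is the component of weight $a_i+mr$ of $\sigma_1^m(y_i)$.

Suppose that $r>0$. By boundedness, $\theta^m(y_i)=0$ for large $m$. Lemma \ref{l2} gives a bihomogeneous basis of $L_S$ containing an element $y$ with $\theta(y)=0$. Its members of height $0$ generate $L_0$ and may be replaced by $Z$. The other $|S|$ members have height $1$, and $y$ is one of them. Use them in place of the $y_i$ with $i\in S$. The bigrading of $L$ and the number $r$ do not change, while the number of tense indices decreases. This is a contradiction.

Therefore $r=0$, that is, $\deg\ell_i\leq a_i$ for all $i$. Add to all the $a_i$ a constant so large that they become positive and $\deg c_i\leq a_i$. Then $\deg\sigma(y_i)\leq a_i$.
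\end{proof}

\begin{theor}\label{t1}
For every bounded semilinear automorphism $\sigma$ of a free Lie algebra $L$ of finite rank there is a free filtration $F$ such that $\sigma(F_c)=F_c$ for all $c$.
\end{theor}
\begin{proof}
Consider subsets $Z$ of bases of $L$ which generate a $\sigma$-stable subalgebra $L_0$ and admit positive weights with $\deg\sigma(z)\leq\deg z$ for all $z\in Z$. The empty set is one of them. Choose such a set of the largest size.

Suppose that $L_0\neq L$. Among the $\sigma$-stable subalgebras generated by $Z$ and a nonempty part of a complement, choose a subalgebra $L_1$ of least rank. Every basis of $L_1$ extends to a basis of $L$. Hence the restriction of $\sigma$ to $L_1$ is irreducible over $L_0$. Lemma \ref{l6}, applied to $L_1$, enlarges $Z$, which is impossible.

So $Z$ is a basis of $L$. Its filtration satisfies $\sigma(F_c)\subseteq F_c$, and equality holds because $F_c$ is finite dimensional.
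\end{proof}

\section{Forms of free Lie algebras}

We use Galois descent in the following standard form. Let $K/K_0$ be a finite Galois extension whose group $\Gamma$ acts on a $K$-space $E$, each $\gamma\in\Gamma$ acting by a $\gamma$-semilinear map. Then $E=E^\Gamma\otimes_{K_0}K$. In particular, all $\Gamma$-stable subspaces are defined over $K_0$.

\begin{theor}\label{t2}
Let $K/K_0$ be a finite Galois extension with a solvable Galois group, and let $M$ be a Lie algebra over $K_0$. If $M\otimes_{K_0}K$ is a free Lie algebra of finite rank, then so is $M$.
\end{theor}
\begin{proof}
The extension is a tower of cyclic extensions, so we may assume that it is cyclic. Let $\tau$ generate its Galois group. The semilinear automorphism $1\otimes\tau$ of $M\otimes_{K_0}K$ has finite order and is therefore bounded. By Theorem \ref{t1} it preserves a free filtration. The spaces of this filtration are defined over $K_0$, and Lemma \ref{l4} applies.
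\end{proof}

\begin{co}\label{c1}
Let $K_0$ be the field of real numbers, a finite field, or a finite extension of $\mathbb{Q}_p$. A Lie algebra over $K_0$ which becomes free of finite rank over the algebraic closure is free.
\end{co}
\begin{proof}
A basis over the algebraic closure is defined over a finite Galois extension. All such extensions of these fields are solvable.
\end{proof}

\section{Algebraic groups of automorphisms}

From now on $L$ is a free Lie algebra of rank $n$ over a field $k$. An {\em algebraic group} is a smooth affine algebraic group over $k$, and $G^0$ denotes the identity component of $G$. An {\em action} of $G$ on $L$ is an action by automorphisms such that $L$ is a union of finite dimensional algebraic representations of $G$. The action is {\em linearizable} if the linear span of some basis of $L$ is $G$-stable. Equivalently, the image of $G$ in $\Aut L$ is conjugate to a subgroup of $\GL_n$.

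\begin{theor}\label{t3}
Let an algebraic group $G$ act on $L$, and let $\Gamma\subseteq G(k)$ be a finite subgroup with $G=G^0\Gamma$. Suppose that $\Gamma$ is solvable, or that $\Gamma$ preserves a free filtration of $L$. Then $G$ preserves a free filtration of $L$.
\end{theor}
\begin{proof}
Let $V$ be the regular representation of $\Gamma$, viewed as an affine space. The variety $X=G^0\times V$ is geometrically integral, and $\Gamma$ acts on it faithfully by
\[
\gamma(g,v)=(\gamma g\gamma^{-1},\gamma v).
\]
For a finite set $I\subset\mathbb{Z}$ let $K_I$ be the function field of $X^I$, and let $K$ be the union of all $K_I$. Linear disjointness gives $K_I\cap K_J=K_{I\cap J}$.

We regard the elements of $K$ as rational functions of a sequence
\[
\omega=(g_i,v_i)_{i\in\mathbb{Z}}
\]
of points of $X$, and the elements of $L_K=L\otimes_kK$ as rational functions of $\omega$ with values in $L$. Let $\omega^+$ be the shifted sequence, whose $i$th term is $(g_{i+1},v_{i+1})$. The formula $(\tau\varphi)(\omega)=\varphi(\omega^+)$ defines an automorphism $\tau$ of $K$ with $\tau(K_I)=K_{I+1}$. The group $\Gamma$ acts faithfully on $K$ through its diagonal action on sequences, and this action commutes with $\tau$. For $f\in L_K$ and $\gamma\in\Gamma$ put
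\[
(\sigma f)(\omega)=g_0\,f(\omega^+),\qquad
(\gamma f)(\omega)=\gamma\,f(\gamma^{-1}\omega).
\]
Then $\sigma$ is a $\tau$-semilinear automorphism of the Lie algebra $L_K$. It commutes with $\Gamma$, since both $\sigma\gamma f$ and $\gamma\sigma f$ take the value $g_0\gamma\,f(\gamma^{-1}\omega^+)$ at $\omega$.

Put $K_0=K^\Gamma$ and $M=(L_K)^\Gamma$. By Galois descent, $M\otimes_{K_0}K=L_K$. The Lie algebra $M$ is free of rank $n$ over $K_0$. If $\Gamma$ is solvable, this is Theorem \ref{t2}. If $\Gamma$ preserves a free filtration $F$ of $L$, it follows from Lemma \ref{l4}, applied to the spaces $F_c\otimes_kK$.

The restriction of $\sigma$ to $M$ is a semilinear automorphism. It is bounded, because $M$ is the union of the finite dimensional $\sigma$-stable spaces $(W\otimes_kK)^\Gamma$, where $W$ runs over the finite dimensional $G$-stable subspaces of $L$. Apply Theorem \ref{t1} to $M$ and extend scalars to $K$. We obtain a free filtration of $L_K$ whose spaces are stable under both $\sigma$ and $\Gamma$.

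Let $E$ be one of these spaces. We claim that it is defined over $k$. It is contained in some $W\otimes_kK$, so it is a $K$-point of a Grassmannian of $W$. There is a smallest finite set $I$ such that this point is defined over $K_I$. The smallest set for the shifted point $\tau(E)$ is then $I+1$. The equality $\sigma(E)=E$ means that
\begin{equation}\label{f2}
E=g_0\,\tau(E),
\end{equation}
where the generic point $g_0$ of $G^0$ is defined over $K_{\{0\}}$. From (\ref{f2}) and the equivalent equality $\tau(E)=g_0^{-1}E$ we get
\[
I\subseteq(I+1)\cup\{0\},\qquad I+1\subseteq I\cup\{0\}.
\]
If $I$ is nonempty, the first inclusion gives $\min I=0$ and the second gives $\max I=-1$. This is absurd. Hence $I$ is empty, and $E=E_0\otimes_kK$ for a subspace $E_0\subseteq W$.

Now (\ref{f2}) says that the stabilizer of $E_0$ contains the generic point of $G^0$. The stabilizer is closed, so it contains $G^0$. It also contains $\Gamma$, because $E$ is $\Gamma$-stable. Thus all the spaces $E_0$ are $G$-stable. They form a free filtration of $L$ by Lemma \ref{l4}.
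\end{proof}

Recall that $G$ is {\em linearly reductive} if all its representations are completely reducible. In characteristic $0$ this includes all reductive groups, connected or not.

\begin{theor}\label{t4}
Let an algebraic group $G$ act on a free Lie algebra $L$ of finite rank over $k$. Suppose that one of the following conditions holds:

(a) $G$ is connected;

(b) $G$ is a finite solvable subgroup of $\Aut L$;

(c) $k$ is algebraically closed and $G/G^0$ is solvable.

\noindent Then $G$ preserves a free filtration of $L$. In particular, all elements of $G$ have the block triangular form (\ref{f1}) in one weighted basis. If $G$ is linearly reductive, then the action is linearizable.
\end{theor}
\begin{proof}
In cases (a) and (b) we apply Theorem \ref{t3} with $\Gamma=1$ and $\Gamma=G$, respectively.

Consider case (c). By a lemma of A.~Borel and J.-P.~Serre, every algebraic group over an algebraically closed field contains a finite subgroup $\Gamma$ with $G=G^0\Gamma$ (see \cite[Lemme 5.11]{BS} and \cite[Theorem 1.1]{Brion}). Choose $\Gamma$ minimal with this property. If a maximal subgroup $\Gamma_1$ of $\Gamma$ did not contain $\Gamma\cap G^0$, we would have $\Gamma=(\Gamma\cap G^0)\Gamma_1$ and $G=G^0\Gamma_1$. Hence $\Gamma\cap G^0$ lies in the Frattini subgroup of $\Gamma$, which is nilpotent. Since $\Gamma/(\Gamma\cap G^0)\simeq G/G^0$, the group $\Gamma$ is solvable, and Theorem \ref{t3} applies.

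Let $F$ be a $G$-stable free filtration. The spaces $F_c'$ are $G$-stable as well. If $G$ is linearly reductive, then the complements $V_c$ in Lemma \ref{l3} can be chosen $G$-stable. Their sum is the span of a basis of $L$.
\end{proof}

\begin{co}\label{c2}
In characteristic $0$, every action of a connected reductive group or of a finite solvable group on a free Lie algebra of finite rank is linearizable. In particular, every automorphism of finite order is conjugate to a linear one.
\end{co}

\begin{co}\label{c3}
Let $D$ be a locally nilpotent derivation of a free Lie algebra $L$ of rank $n$ over a field of characteristic $0$. Then $L$ has a basis $y_1,\ldots,y_n$ such that $D(y_1)=0$ and each $D(y_i)$ belongs to the subalgebra generated by $y_1,\ldots,y_{i-1}$.
\end{co}
\begin{proof}
The automorphisms $\exp(tD)$ define an action of the additive group. By Theorem \ref{t4}, $D$ preserves a free filtration $F$. It acts nilpotently on each $F_c/F_c'$. Choose linear bases of these quotients in which $D$ is strictly triangular, lift them to $F_c$, and list the lifts in order of increasing weight. By Lemma \ref{l3} they form a basis of $L$, and this basis has the required property.
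\end{proof}

\begin{co}\label{c4}
Let $k$ be algebraically closed of characteristic $0$. For every grading of $L$ by an abelian group there is a basis of $L$ consisting of homogeneous elements.
\end{co}
\begin{proof}
We may replace the grading group by the subgroup generated by the degrees of the homogeneous components of a basis. The grading is then an action of a diagonalizable algebraic group. By Theorem \ref{t4}, the span of some basis is stable under this group. This span is a sum of weight spaces.
\end{proof}

\section{Comments and Problems}

The enveloping algebra of $L$ entered the proofs only through Lemma \ref{l1}. The remaining arguments use the multigrading of a free algebra and triangular substitutions. Recall that a variety of algebras is {\em Schreier} if subalgebras of its free algebras are free.

\begin{theor}\label{t5}
Let $\mathfrak{M}$ be a nontrivial variety of nonunital algebras over a field $k$ of characteristic $0$ which is Schreier over every extension of $k$. Then Theorems \ref{t1}--\ref{t4} and Corollaries \ref{c2}--\ref{c4} hold for the free algebras of finite rank of $\mathfrak{M}$.
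\end{theor}
\begin{proof}
The variety is defined by multilinear identities, so its free algebras are multigraded. It remains to verify Lemma \ref{l1}, which in this generality goes back to J.~Lewin \cite{Lewin}. Let $A$ be the subalgebra generated by nonzero homogeneous elements $f_1,\ldots,f_s$, none of which lies in the subalgebra generated by the others. Their images form a linear basis of $A/A^2$. Since $A$ is free, it has rank $s$. A surjective endomorphism of a free algebra of finite rank is injective, because it is bijective on the finite dimensional quotients by the powers of the algebra. Hence $f_1,\ldots,f_s$ are free generators of $A$. All the other proofs now apply, with the product of $\mathfrak{M}$ in place of the bracket.
\end{proof}

This covers absolutely free algebras, free commutative and free anticommutative nonassociative algebras, and free pre-Lie and Lie-admissible algebras; see \cite{DU} and the references there. Some hypothesis on the variety is needed, even for finite solvable groups, as the metabelian example in \cite{NU} shows.

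Over an algebraically closed field, Theorem \ref{t3} and the lemma of Borel and Serre show that an algebraic group preserves a free filtration whenever all its finite subgroups do. So only the following case of the linearization problem is left.

\begin{prob}\label{p1}
Is every action of a finite nonsolvable group on a free Lie algebra of rank $n\geq 4$ over a field of characteristic $0$ linearizable?
\end{prob}

For free groups the corresponding statement is the Nielsen realization theorem, whose proof in \cite{Culler} relies on the structure of virtually free groups. In the proof of Theorem \ref{t3}, the hypothesis on $\Gamma$ served only to show that $M$ is free. Consequently, a positive answer to the next question would solve Problem \ref{p1}.

\begin{prob}\label{p2}
Is Theorem \ref{t2} true for all finite Galois extensions?
\end{prob}

A nonzero Lie algebra which becomes free over a finite extension has cohomological dimension one. There are nonfree Lie algebras of cohomological dimension one in positive characteristic \cite{MUZ}, but we know of none in characteristic $0$. By the remarks above, a negative answer to Problem \ref{p1} would produce one.

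\end{document}
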